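\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\m}{\mathfrak m}
\newcommand{\OO}{\mathcal O}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\vol}{\mathrm{vol}}

\title{Images of Lie polynomials on Lie algebras of Cartan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in characteristic zero every nonzero Lie polynomial of degree $d$ is surjective on the Lie algebras of formal vector fields $W_n$, $S_n$, $H_{2n}$, $K_{2n+1}$ for $n\geq d-1$. We also prove that the Lie analogue of the L'vov--Kaplansky conjecture holds for the Hamiltonian and contact algebras in every dimension and fails for $W_n$ for every $n\geq2$.
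\end{abstract}

\maketitle

\section{Introduction}

A Lie polynomial $f(y_1,\ldots,y_m)$ defines a map $\g^m\to\g$ for every Lie algebra $\g$. When $\g$ is simple one expects the image of this map to be either zero or very large. The following results support this expectation. (1) A Lie polynomial which is not an identity of $\mathfrak{sl}_2$ is dominant on every split semisimple Lie algebra of characteristic zero, and the Engel polynomials are surjective (see \cite{BGKP}; the first statement is an analogue of Borel's theorem on word maps \cite{Borel}). (2) The L'vov--Kaplansky conjecture says that the image of a multilinear associative polynomial on a matrix algebra is a vector space. It holds for $2\times2$ matrices over a quadratically closed field \cite{KMR1}, and its Lie analogue was studied for $\mathfrak{sl}_2$ in \cite{KMR2} and in degrees at most four in \cite{AEV}. (3) Nonzero multilinear polynomials are surjective on associative algebras having a surjective inner derivation \cite{Vitas}. Further results and open problems are collected in \cite{KKP}.

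In this paper we consider the same questions for the infinite dimensional simple Lie algebras $W_n$, $S_n$, $H_{2n}$, $K_{2n+1}$ of Cartan type. The closest earlier work known to us is \cite{DKR}, which treats the polynomial $[y_1,y_2]$ on Lie algebras of vector fields. There are two basic questions. Is a given nonzero Lie polynomial surjective in all sufficiently large dimensions? Is the image of a multilinear Lie polynomial always a vector space?

The answer to the first question is positive for all four series. A polynomial of degree $d$, not necessarily homogeneous, is surjective as soon as $n\geq d-1$. For the series $W$, $H$, $K$ and $n\geq 2d-2$ this is also true for germs of analytic vector fields.

The answer to the second question is negative. For every $n\geq2$ we construct a multilinear Lie polynomial whose image on $W_n$ contains every vector field not vanishing at the origin but does not contain the Euler field. On the other hand, the answer is positive for $H_{2n}$ and $K_{2n+1}$ in every dimension. For $S_n$ with $n\geq3$ we settle the second question only for polynomials of degree at most $n+1$. We make no claim about matrix algebras.

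The technique of turning an equation in an algebra into a differential equation and solving it in series is due to Makar-Limanov \cite{ML} and, for Poisson algebras, to Makar-Limanov and Umirbaev \cite{MLU}. In our case the equation $f=Z$ is a nonlinear system, and it has to be solved at a prescribed point, where $Z$ may be singular. The main observation is that the linearization of this system has a scalar symbol, which can be read from the Poincar\'e--Birkhoff--Witt filtration of the free associative algebra. The counterexample uses a theorem of Razmyslov \cite{Raz1,Raz2}, who recovered functions from vector fields by means of a multilinear polynomial.

Section 2 contains two existence theorems for differential equations. In Section 3 we compute the symbol of a Lie polynomial and construct vector fields on which it does not vanish. The surjectivity theorems are proved in Section 4. Section 5 is devoted to multilinear polynomials.

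\section{Differential equations}

Throughout the paper $k$ is a field of characteristic zero. Whenever we speak of convergent series, $k$ is $\mathbb R$ or $\mathbb C$. Put $\OO=k[[x_1,\ldots,x_N]]$ and denote by $\m$ the maximal ideal of $\OO$. Consider a linear differential operator
\[
D=\sum_{|\beta|\leq r}A_\beta\,\partial^\beta,\qquad A_\beta\in M_s(\OO),
\]
on $\OO^s$. We say that $D$ has the \emph{scalar symbol} $\sigma\in k[\xi_1,\ldots,\xi_N]$ in order $r$ if
\[
\sum_{|\beta|=r}A_\beta(0)\,\xi^\beta=\sigma(\xi)\cdot 1 .
\]
Note that this condition concerns only the origin. Under composition of operators the orders are added and the scalar symbols are multiplied.

The next statement is a linear, vector valued version of \cite[Proposition 1]{MLU}.

\begin{proposition}\label{formal}
An operator with a nonzero scalar symbol maps $\OO^s$ onto $\OO^s$.
\end{proposition}

\begin{proof}
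The operator $\sigma(\partial)$ maps the forms of degree $j+r$ onto the forms of degree $j$, since its transpose is multiplication by $\sigma$ in $k[\xi]$, which is injective. The operator $D-\sigma(\partial)$ maps $\m^{j+r}\OO^s$ into $\m^{j+1}\OO^s$. Hence for every $G\in\m^j\OO^s$ there is $F\in\m^{j+r}\OO^s$ with $G-DF\in\m^{j+1}\OO^s$. We repeat this step with $G-DF$ in place of $G$ and sum the resulting series.
\end{proof}

We shall use the Cauchy--Kovalevskaya theorem in the following form.

\begin{proposition}\label{CK}
Let $\Phi[F]=0$ be a system of $s$ equations for $F\in\OO^s$, polynomial in the derivatives $\partial^\beta F$, $|\beta|\leq r$, with convergent coefficients. Suppose that $F^0$ is a vector of polynomials, $\Phi[F^0](0)=0$, and the linearization of $\Phi$ at $F^0$ has a nonzero scalar symbol $\sigma$ in order $r$. Then the system has a convergent solution.
\end{proposition}

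\begin{proof}
After a linear change of variables we have $\sigma(1,0,\ldots,0)\neq0$. The Jacobian matrix of $\Phi$ with respect to $\partial_1^rF$, taken at the jet of $F^0$ at the origin, is then a nonzero scalar matrix. By the implicit function theorem, near this jet the system expresses $\partial_1^rF$ as an analytic function of $x$ and of the other derivatives of order at most $r$. Take the Cauchy data of $F^0$ on the hyperplane $x_1=0$ and apply the Cauchy--Kovalevskaya theorem \cite{Petrovsky}. For $r=0$ the implicit function theorem is enough.
\end{proof}

\section{Symbols of Lie polynomials}

We recall the four series of Lie algebras. In each case $\OO$ is the algebra of formal power series in the variables listed, and $\mathcal L_X$ is the Lie derivative.

1) $W_n$ consists of all formal vector fields in $q_1,\ldots,q_n$.

2) $S_n$, $n\geq2$, consists of the fields preserving $\vol=dq_1\wedge\ldots\wedge dq_n$.

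3) $H_{2n}$, $n\geq1$, consists of the fields in $q_1,\ldots,q_n,p_1,\ldots,p_n$ preserving $\omega=\sum dp_a\wedge dq_a$.

4) $K_{2n+1}$, $n\geq0$, consists of the fields $X$ in $q_1,\ldots,q_n,p_1,\ldots,p_n,t$ with $\mathcal L_X\alpha\in\OO\alpha$, where $\alpha=dt-\sum p_a\,dq_a$.

Thus $K_1=W_1$ and $H_2=S_2$. Let $\g$ be one of these algebras. We denote by $\g^{\mathrm{an}}$ and $\g^{\mathrm{pol}}$ its subalgebras of convergent and of polynomial fields.

With $\g$ we associate a free $\OO$-module $M$ of finite rank, an action of $\g$ on $M$, and a surjective homomorphism of $\g$-modules $\pi:M\to\g$.
\begin{itemize}
\item For $W_n$ take $M=W_n$ and $\pi=\mathrm{id}$.
\item For $S_n$ take the module of $(n-2)$-forms and define $\pi$ by $i_{\pi(F)}\vol=dF$.
\item For $H_{2n}$ take $M=\OO$ and define $\pi$ by $i_{\pi(F)}\omega=dF$.
\item For $K_{2n+1}$ take $M=\OO$ and let $\pi$ be inverse to the bijection $Z\mapsto\alpha(Z)$. If $\mathcal L_X\alpha=\lambda\alpha$, then $X$ acts by $F\mapsto X(F)-\lambda F$.
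\end{itemize}
In the first three cases the action is the Lie derivative, and for $S_n$ and $H_{2n}$ the map $\pi$ is onto by the formal Poincar\'e lemma. In all cases $X\in\g$ acts on $M$ as an operator with the scalar symbol $\langle\xi,X(0)\rangle$ in order one.

For the series $W$, $H$, $K$ the formula $[F,G]=\pi(F)\cdot G$ makes $M$ a Lie algebra, and $\pi$ is a homomorphism with kernel $0$ or $k$. This bracket is a bidifferential operator with polynomial coefficients, of order one in each argument. An element $F$ is convergent if and only if $\pi(F)$ is.

Let $L$ be the free Lie algebra on $y_1,\ldots,y_m$ and let $U=k\langle y_1,\ldots,y_m\rangle$ be its enveloping algebra. Every $f\in L$ can be written uniquely as $f=\sum_i f_{(i)}y_i$ with $f_{(i)}\in U$. The Fox derivatives $f_{(i)}$ satisfy $[a,b]_{(i)}=a\,b_{(i)}-b\,a_{(i)}$. It follows by induction on Lie monomials that, in any Lie algebra, the part of $f(Y_1+\theta,Y_2,\ldots,Y_m)$ which is linear in $\theta$ equals
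\begin{equation}\label{fox}
f_{(1)}(\ad Y)\,\theta,\qquad\text{where }\ad Y=(\ad Y_1,\ldots,\ad Y_m).
\end{equation}

Denote by $U_r$ the span of the products of at most $r$ elements of $L$. By the Poincar\'e--Birkhoff--Witt theorem, $U_r/U_{r-1}$ is the symmetric power $S^r(L)$. For $u\in U_r\setminus U_{r-1}$ we call its image $\sigma(u)\in S^r(L)$ the \emph{symbol} of $u$. The words ``degree'' and ``homogeneous'' will refer to the total degree in $y_1,\ldots,y_m$. If $u$ is homogeneous, then $\sigma(u)$ is homogeneous of the same degree.

An element $\sigma\in S^r(L)$ is a polynomial function on $L^*$. For a tuple of vector fields $Y=(Y_1,\ldots,Y_m)$ we denote by $\sigma_Y(\xi)$ the value of $\sigma$ at the functional
\[
w\longmapsto\langle\xi,\,w(Y)(0)\rangle,\qquad w\in L .
\]

\begin{lemma}\label{symbol}
Let $u\in U_r\setminus U_{r-1}$ and $Y\in\g^m$. Then $u(Y)$ acts on $M$ as an operator of order at most $r$ with the scalar symbol $\sigma(u)_Y$. If $\sigma(u)_Y\neq0$, then $u(\ad Y)$ maps $\g$ onto $\g$.
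\end{lemma}

\begin{proof}
An element $w\in L$ acts on $M$ as the vector field $w(Y)$, so it has the scalar symbol $\langle\xi,w(Y)(0)\rangle$ in order one. Multiplying symbols we get the first statement. The second one follows from Proposition \ref{formal}, since $\g$ is a quotient module of $M$.
\end{proof}

Assign positive integer weights to the variables. The weight of the field $x^\beta\partial/\partial x_a$ is $\wt(x^\beta)-\wt(x_a)$. Weights are added under the bracket.

\begin{lemma}\label{chains}
Let $\sigma\in S^r(L)$ be nonzero and homogeneous of degree $e\geq1$. Then there are weights in $\{2,4,\ldots,2e\}$ for $e$ variables, and divergence-free polynomial fields $A_1,\ldots,A_m$ of weight $-2$ in these variables, such that $\sigma_A\neq0$.
\end{lemma}

\begin{proof}
For $j\geq1$ and a matrix $c=(c_{il})$ of size $m\times j$ consider the fields
\[
A^c_i=c_{i1}\frac{\partial}{\partial q_1}+\sum_{l=2}^{j}c_{il}\,q_{l-1}\frac{\partial}{\partial q_l},\qquad \wt(q_l)=2l .
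\]
They are divergence-free and have weight $-2$. We have
\[
A^c_{i_1}\cdots A^c_{i_j}(q_j)=c_{i_11}c_{i_22}\cdots c_{i_jj},
\]
while a product of any other length sends $q_j$ to a polynomial vanishing at the origin. Put $\varphi_c(w)=\langle dq_j,w(A^c)(0)\rangle$. This functional vanishes on the homogeneous components of $L$ other than $L_j$. On $L_j\subseteq (k^m)^{\otimes j}$ it is the evaluation of a tensor on the columns of $c$. Therefore the functionals $\varphi_c$ with a given $j$ span $L_j^*$.

The polarization of $\sigma$ is a nonzero $r$-linear form. Hence it does not vanish on some tuple $(\varphi_{c^1},\ldots,\varphi_{c^r})$, where $c^a$ has $j_a$ columns. Since $\sigma$ is homogeneous, $j_1+\ldots+j_r=e$. Realize the $r$ families $A^{c^a}$ in disjoint sets of variables $q_{a1},\ldots,q_{aj_a}$ and put $A_i=\sum_aA_i^{c^a}$. Fields from different families commute, so $w(A)=\sum_a w(A^{c^a})$ for $w\in L$. For $\xi=\sum_a\lambda_a\,dq_{aj_a}$ we get
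\[
\sigma_A(\xi)=\sigma(\lambda_1\varphi_{c^1}+\ldots+\lambda_r\varphi_{c^r}),
\]
and the coefficient of $\lambda_1\cdots\lambda_r$ in this polynomial is nonzero.
\end{proof}

\section{Surjectivity in large dimension}

Fix $d\geq2$. We call a system of weights \emph{admissible} if the weight of every variable belongs to $\{1,\ldots,2d-1\}$ and the form defining $\g$, if there is one, is homogeneous. In this case
\begin{equation}\label{grading}
\g=\prod_{s>-2d}\g_s ,
\end{equation}
where $\g_s$ is the finite dimensional space of fields of weight $s$ in $\g$. We write $\g_{\geq s}$ for the product of the components of weight at least $s$.

\begin{lemma}\label{base}
Let $\g$ be $W_n$, $S_n$, $H_{2n}$ or $K_{2n+1}$. Let $\sigma_1,\ldots,\sigma_l$ be nonzero homogeneous elements of symmetric powers of $L$, of degrees $e_1,\ldots,e_l$, where $1\leq e_i\leq d-1$ and $e_1+\ldots+e_l\leq n$. Then there are admissible weights and a tuple $A\in(\g_{-2})^m$ such that $(\sigma_i)_A\neq0$ for all $i$.
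\end{lemma}

\begin{proof}
Apply Lemma \ref{chains} to each $\sigma_i$, using disjoint subsets of $\{q_1,\ldots,q_n\}$, and add the resulting tuples. Give the unused variables $q_a$ weight $2$. Restricting $\xi$ to the $i$th subset we see that $(\sigma_i)_A\neq0$. This proves the lemma for $W_n$ and $S_n$.

For the other two series put $\wt(p_a)=2d-1-\wt(q_a)$ and $\wt(t)=2d-1$. These weights are admissible. Replace every field $X=\sum X^a\,\partial/\partial q_a$ by its cotangent lift
\[
\widetilde X=X-\sum_{a,b}p_a\frac{\partial X^a}{\partial q_b}\frac{\partial}{\partial p_b}.
\]
The lift preserves $\sum p_a\,dq_a$, so it belongs to both $H_{2n}$ and $K_{2n+1}$. The map $X\mapsto\widetilde X$ is a homomorphism of Lie algebras which changes neither the weight nor the value at the origin.
\end{proof}

\begin{proposition}\label{lift}
Let $f\in L$ have degree $d$, and let $u\neq0$ be the homogeneous component of degree $d-1$ of $f_{(1)}$. Suppose that the weights are admissible, $A\in(\g_{-2})^m$, and $\sigma(u)_A\neq0$. Then for every $Z\in\g$ there is $\eta\in\g_{\geq-1}$ such that
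\[
f(A_1+\eta,A_2,\ldots,A_m)=Z .
\]
\end{proposition}

\begin{proof}
The operator $u(\ad A)$ is surjective by Lemma \ref{symbol} and is homogeneous of weight $-(2d-2)$. Hence
\begin{equation}\label{onto}
u(\ad A)\,\g_{s+2d-2}=\g_s\qquad\text{for all }s .
\end{equation}

Put $R(\eta)=Z-f(A_1+\eta,A_2,\ldots,A_m)$. Suppose that $\eta\in\g_{\geq-1}$ and $R(\eta)\in\g_{\geq s}$, where $s>-2d$. By \eqref{grading} this holds for $\eta=0$ and $s=1-2d$. Using \eqref{onto}, choose $\theta\in\g_{s+2d-2}$ so that $u(\ad A)\theta$ is the component of weight $s$ of $R(\eta)$. Note that $\theta\in\g_{\geq-1}$.

The difference $R(\eta)-R(\eta+\theta)$ is a linear combination of Lie monomials of length $e\leq d$ in $A_1,\ldots,A_m,\eta,\theta$, each containing $\theta$. Apart from one occurrence of $\theta$, every entry of such a monomial lies in $\g_{\geq-2}$. So the monomial has weight at least
\[
(s+2d-2)-2(e-1)\geq s .
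\]
It can have a component of weight $s$ only if $e=d$ and all the other entries are among the $A_i$. By \eqref{fox} the sum of these monomials is $u(\ad A)\theta$. Consequently $R(\eta+\theta)\in\g_{\geq s+1}$.

The weights of the successive corrections $\theta$ tend to infinity. Their sum converges in $\g$ and solves the equation.
\end{proof}

\begin{theorem}\label{main}
Let $f$ be a nonzero Lie polynomial of degree $d$ over a field of characteristic zero. If $n\geq d-1$, then $f$ is surjective on each of the algebras $W_n$, $S_n$, $H_{2n}$, $K_{2n+1}$.
\end{theorem}

\begin{proof}
The case $d=1$ is trivial. Let $d\geq2$. Since $f=\sum f_{(i)}y_i$, after renumbering the variables we may assume that $f_{(1)}$ has a nonzero component $u$ of degree $d-1$. Apply Lemma \ref{base} to $\sigma(u)$ and then Proposition \ref{lift}.
\end{proof}

Over an algebraically closed field of characteristic zero the four series exhaust the infinite dimensional simple linearly compact Lie algebras (Cartan's theorem, see \cite{Guillemin}). This gives the following.

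\begin{corollary}
Over an algebraically closed field of characteristic zero, every nonzero Lie polynomial is surjective on all but finitely many infinite dimensional simple linearly compact Lie algebras.
\end{corollary}

\begin{corollary}
A nonzero multilinear Lie polynomial of degree $d$ is surjective on $\g^{\mathrm{pol}}$ for each algebra $\g$ of Theorem \ref{main}.
\end{corollary}

\begin{proof}
Let $d\geq2$ and choose $u$ and $A$ as above. In the multilinear case $f(\theta,A_2,\ldots,A_m)=u(\ad A)\theta$. The fields $A_i$ are polynomial and $\g^{\mathrm{pol}}=\bigoplus_s\g_s$, so the statement follows from \eqref{onto}.
\end{proof}

The series constructed in Proposition \ref{lift} need not converge, but its initial terms can be used as Cauchy data.

\begin{theorem}\label{analytic}
Let $k=\mathbb R$ or $\mathbb C$, and let $f$ be a nonzero Lie polynomial of degree $d$. If $n\geq2d-2$, then $f$ is surjective on $W_n^{\mathrm{an}}$, $H_{2n}^{\mathrm{an}}$ and $K_{2n+1}^{\mathrm{an}}$.
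\end{theorem}

\begin{proof}
Let $d\geq2$ and choose $u$ as before. Suppose that $f_{(1)}\in U_r\setminus U_{r-1}$, and put $\tau=\sigma(f_{(1)})$. Let $\tau'$ be the homogeneous component of $\tau$ of the highest degree $e$. Then $1\leq e\leq d-1$. By Lemma \ref{base} there are admissible weights and a tuple $A\in(\g_{-2})^m$ with $\sigma(u)_A\neq0$ and $\tau'_A\neq0$. Given $Z\in\g^{\mathrm{an}}$, Proposition \ref{lift} provides a formal solution $Y=(A_1+\eta,A_2,\ldots,A_m)$ of $f(Y)=Z$.

We claim that $\tau_Y\neq0$. For $\xi=\sum\xi_a\,dx_a$ put $\xi^\lambda=\sum\lambda^{\wt(x_a)}\xi_a\,dx_a$. If $w\in L_j$, then $w(Y)-w(A)$ has weight greater than $-2j$. Therefore
\[
\langle\xi^\lambda,w(Y)(0)\rangle=\lambda^{2j}\langle\xi,w(A)(0)\rangle+\text{lower powers of }\lambda .
\]
It follows that the coefficient of $\lambda^{2e}$ in $\tau_Y(\xi^\lambda)$ is $\tau'_A(\xi)$, which proves the claim.

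Choose $F_i\in M$ with $\pi(F_i)=Y_i$, and put $G=f(F_1,\ldots,F_m)$. Then $\pi(G)=Z$, so $G$ is convergent. Let $F_i^0$ be the Taylor polynomial of $F_i$ of degree $d$, and consider the system
\[
\Phi[F]=f(F,F_2^0,\ldots,F_m^0)-G=0 .
\]
It is polynomial in the derivatives of $F$. By \eqref{fox} and Lemma \ref{symbol}, its linearization at any $F$ has order at most $r$. Since a polynomial $F$ can have any jet at any point, the partial derivatives of $\Phi$ with respect to $\partial^\beta F$, $|\beta|>r$, vanish identically. Thus $\Phi$ has order at most $r$.

The truncation changes neither $f(F_1,\ldots,F_m)(0)$ nor the values at the origin of the fields $w(Y)$ with $\deg w\leq d-1$. Hence $\Phi[F_1^0](0)=0$, and the linearization at $F_1^0$ has the scalar symbol $\tau_Y\neq0$. By Proposition \ref{CK} there is a convergent solution $F$. Applying $\pi$ completes the proof.
\end{proof}

\section{Multilinear polynomials}

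We now remove the restriction on the dimension. For the Hamiltonian and contact algebras the module $M$ has rank one, and this is enough for the analogue of the L'vov--Kaplansky conjecture.

\begin{theorem}\label{HK}
Let $\g$ be $H_{2n}$, $n\geq1$, or $K_{2n+1}$, $n\geq0$. The image of a multilinear Lie polynomial on $\g$ is either $0$ or $\g$. The same is true for $\g^{\mathrm{an}}$.
\end{theorem}

\begin{proof}
Suppose that $f$ is not an identity of $\g$. Then it is not an identity of $M=\OO$. By continuity there are polynomials $F_2,\ldots,F_m$ such that
\[
D:F\longmapsto f(F,F_2,\ldots,F_m)
\]
is a nonzero scalar differential operator with polynomial coefficients. Its principal symbol is nonzero at some $k$-point.

The translations preserve $\omega$, and the affine maps
\[
(q,p,t)\longmapsto\Big(q+a,\ p+b,\ t+\sum b_iq_i+c\Big)
\]
preserve $\alpha$. In each case we get a transitive group of transformations acting by automorphisms on the Lie algebra of polynomials in $M$. Transforming $F_2,\ldots,F_m$, we may assume that the principal symbol of $D$ is nonzero at the origin. Then $D$ is surjective on formal series by Proposition \ref{formal} and on convergent series by Proposition \ref{CK}. It remains to apply $\pi$.
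\end{proof}

For $W_n$ we start with an analogue of Borel's theorem.

\begin{lemma}\label{dominant}
If a Lie polynomial $f$ is not an identity of $W_n$, then its image on $W_n$ contains every field $Z$ with $Z(0)\neq0$, and every field is a sum of two values of $f$. The same is true for $W_n^{\mathrm{an}}$.
\end{lemma}

\begin{proof}
The components of $f(Y)$ are polynomials with constant coefficients in the partial derivatives of the components of $Y$, and not all of these polynomials are zero. Hence $f(Y)(0)\neq0$ for some polynomial fields $Y_i$. Every formal or convergent field not vanishing at the origin is $\partial/\partial q_1$ in suitable coordinates of the same kind, and the image of $f$ is invariant under coordinate changes. Finally, $Z=(Z-X)+X$, where $X$ is a constant field different from $0$ and $Z(0)$.
\end{proof}

The next proposition is Razmyslov's \cite{Raz1,Raz2}. We include a proof of the form needed here. It uses the following facts from \cite{Procesi} and \cite[Chapter 1]{Rowen}. The conjugation invariant polynomial functions of several $l\times l$ matrices are generated by the traces of words. The algebra $M_l(k)$ has a multilinear central polynomial which is not an identity and is alternating in $l^2$ of its variables.

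\begin{proposition}\label{raz}
For every $n\geq1$ there is a multilinear associative polynomial $c(z_1,\ldots,z_r)$, $r\geq1$, such that for all $Y_1,\ldots,Y_r\in W_n$ the operator $c(\ad Y_1,\ldots,\ad Y_r)$ is multiplication by a series $h(Y_1,\ldots,Y_r)\in\OO$, and $h$ is not identically zero.
\end{proposition}

\begin{proof}
Put $l=n^2+2n$ and $E=\sum q_i\,\partial/\partial q_i$. The fields $\partial/\partial q_i$, $q_i\,\partial/\partial q_j$ and $q_iE$ span a subalgebra $\s\cong\mathfrak{sl}_{n+1}$ of dimension $l$.

We first construct a multilinear associative polynomial $b$ whose variables are divided into one or more blocks of size $l$, which is alternating in each block, and which does not vanish identically on $\ad\s\subseteq\End(\s)$. These conditions are defined over $\mathbb Q$, so we may take $k=\mathbb C$.

Let $e_1,\ldots,e_l$ be a basis of the compact form of $\s$, orthonormal for the negative of the Killing form, and put $T_j=\ad e_j$. Then $\tr(T_iT_j^*)=\delta_{ij}$ and $\sum[T_j,T_j^*]=0$. This says that $T=(T_1,\ldots,T_l)$ is a minimal vector for the action of $SL_l\times SL(\s)$ on $\End(\s)^l$. By the Kempf--Ness theorem \cite{KN} its orbit is closed. The orbit does not meet the closed invariant set $\Sigma$ of tuples having a common nonzero proper invariant subspace. So there is an invariant polynomial $\phi$ with $\phi(T)=1$ and $\phi|_\Sigma=0$.

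Let $c_l$ be a central polynomial for $\End(\s)$ of the kind described above. Let $J$ be the span of the scalar functions $c_l(w_1,w_2,\ldots)$ on $\End(\s)^l$, where the $w_i$ are words in the $l$ matrix variables. For any word $w$ we have
\[
\sum_{i}c_l(\ldots,ww_i,\ldots)=l\,\tr(w)\,c_l(w_1,w_2,\ldots),
\]
where the sum is over the $l^2$ alternating variables. Hence $J$ is an ideal of the ring of $SL(\s)$-invariants. By Burnside's theorem its common zeros lie in $\Sigma$. The Nullstellensatz and the Reynolds operator now give $\phi^s\in J$ for some $s$. Thus the function $\phi^s\cdot1$ is given by an associative polynomial $a(z_1,\ldots,z_l)$.

Averaging, we may assume that $a$ is $SL_l$-invariant. Its constant term is zero because $0\in\Sigma$, and one of its homogeneous components does not vanish at $T$. By the first fundamental theorem for $SL_l$, this component is a linear combination of polynomials obtained from multilinear block-alternating ones by substituting $z_1,\ldots,z_l$ into every block. One of these multilinear polynomials is the required $b$.

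Return to an arbitrary $k$ and give all the variables $q_i$ weight one. The spaces of fields of weights $-1$ and $0$ have dimensions $n$ and $n^2$. Hence any $l$ linearly independent homogeneous fields have total weight at least $-n+n=0$. Put $B(Y)=b(\ad Y)$. For homogeneous arguments the field $B(Y)X$ can be nonzero at the origin only if the total weight of the arguments is $-1$. Every block contributes at least $0$, so $X$ must have weight $-1$.

The components of $B(Y)X$ are polynomials with constant coefficients in the derivatives of the arguments. We have just shown that no derivatives of $X$ of positive order occur in them. Therefore $B(Y)$ is multiplication by a matrix from $M_n(\OO)$.

The span $V$ of the matrices $B(Y)(0)$ is nonzero and is stable under conjugation by $GL_n(k)$. If $V$ consists of scalars, then $B(Y)$ is always a scalar matrix and we take $c=b$. Otherwise $n\geq2$ and $V\supseteq\mathfrak{sl}_n$, so the products of two elements of $V$ span $M_n(k)$. In this case substitute products $b\,b$, in disjoint sets of variables, for the variables of a multilinear central polynomial of $M_n(k)$ which is not an identity. The result is the required $c$.
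\end{proof}

\begin{theorem}\label{counter}
For every $n\geq2$ there is a multilinear Lie polynomial which is not an identity of $W_n$ and does not take the value $E=\sum q_i\,\partial/\partial q_i$. Its image on each of $W_n$, $W_n^{\mathrm{an}}$, $W_n^{\mathrm{pol}}$ is not a vector space.
\end{theorem}

\begin{proof}
Take $c$ and $h$ from Proposition \ref{raz} and put $C=c(\ad y_1,\ldots,\ad y_r)$. Consider the multilinear Lie polynomial
\[
f(v,w,y_1,\ldots,y_r)=[v,Cw]-[w,Cv]-2\,C[v,w].
\]
Since $[X,hX']=X(h)X'+h[X,X']$, its values on $W_n$ are
\begin{equation}\label{value}
Z=X(h)\,X'-X'(h)\,X,\qquad h=h(Y_1,\ldots,Y_r).
\end{equation}

Fix polynomial fields $Y_2,\ldots,Y_r$ for which the differential operator $Y_1\mapsto h$ is nonzero. Its composition with $\partial/\partial q_1$ is also nonzero, because the Weyl algebra is a domain. So $\partial h/\partial q_1\neq0$ for some polynomial field $Y_1$. Taking $X=\partial/\partial q_1$ and $X'=\partial/\partial q_2$ in \eqref{value}, we see that $f$ is not an identity of $W_n^{\mathrm{pol}}$.

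Formula \eqref{value} shows that $Z(h)=0$. If $Z=E$, then $E(h)=0$, so $h$ is a constant, and \eqref{value} gives $Z=0$. This contradiction proves that $E$ is not a value of $f$.

By Lemma \ref{dominant} the values of $f$ span $W_n$ and $W_n^{\mathrm{an}}$. On the simple algebra $W_n^{\mathrm{pol}}$ they span a nonzero ideal, and hence the whole algebra. In all three cases the image is not a vector space.
\end{proof}

Since $W_1=K_1$, Theorems \ref{HK} and \ref{counter} give the exact answer for the series $W$.

\begin{corollary}
The images of all multilinear Lie polynomials on $W_n$ are vector spaces if and only if $n=1$.
\end{corollary}

Multilinearity cannot be dropped in Theorem \ref{HK}. Indeed, for $n=1$ consider the Lie polynomial $[\ad v,C]^3v$, with $C$ as above. Its value at $v=a\,d/dq$ is $a^4(h')^3\,d/dq$, so it is not an identity of $W_1$. A series of the form $a^4(h')^3$ cannot have a simple zero at the origin, so $q\,d/dq$ is not a value. Together with Theorem \ref{counter} this shows that on every $W_n$ some Lie polynomial is neither zero nor surjective.

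\end{document}
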